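\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Asphericity of open PIC1 manifolds with curvature tending to zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of D.~Gromoll and W.~Meyer \cite{GM}, an open manifold with a complete metric of positive sectional curvature is diffeomorphic to $\mathbb{R}^n$. In dimension three, R.~Schoen and S.T.~Yau \cite{SY1} reached the same conclusion under positive Ricci curvature. For $n \geq 4$, the role of positive Ricci curvature is played by the condition PIC1, which requires that
\begin{equation}
\label{pic1}
R_{1313} + \lambda^2 R_{1414} + R_{2323} + \lambda^2 R_{2424} - 2\lambda \, R_{1234} > 0
\end{equation}
for all orthonormal four-frames and all $\lambda \in [-1,1]$. We call $M$ weakly PIC1 if the non-strict inequality holds. Equivalently, $M \times \mathbb{R}$ has nonnegative isotropic curvature (see \cite{Brendle}).

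Compact PIC1 manifolds are spherical space forms \cite{Brendle}. It is conjectured that a complete noncompact PIC1 manifold is diffeomorphic to $\mathbb{R}^n$ (see \cite{Topping}). In this paper, we prove the part of the conjecture that concerns the higher homotopy groups, in every dimension, for metrics whose curvature tends to zero at infinity:

\begin{theorem}
\label{main}
Let $M$ be a complete, noncompact PIC1 manifold of dimension $n \geq 4$ whose scalar curvature tends to zero at infinity. Then the universal cover of $M$ is contractible.
\end{theorem}

In particular, $\pi_1(M)$ is torsion-free. No rate of decay is required, and we assume nothing about volume, injectivity radius, or Busemann functions. Theorem \ref{main} falls short of the full conjecture. The decay of the curvature is essential to our proof, and we determine neither $\pi_1(M)$ nor the smooth type of the universal cover.

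The strong maximum principle of S.~Brendle and R.~Schoen \cite{BS2} allows us to treat the borderline case as well:

\begin{theorem}
\label{weak}
Let $M$ be a complete, noncompact, weakly PIC1 manifold of dimension $n \geq 4$ whose scalar curvature tends to zero at infinity. Then at least one of the following is true:
\begin{itemize}
\item[(i)] The universal cover of $M$ is contractible.
\item[(ii)] The universal cover of $M$ is an irreducible K\"ahler manifold.
\end{itemize}
\end{theorem}

The earlier results known to us rely on a different kind of control at infinity. F.~He and M.C.~Lee \cite{HL} showed that a complete weakly PIC1 manifold with Euclidean volume growth is diffeomorphic to $\mathbb{R}^n$. A PIC1 manifold has positive second intermediate Ricci curvature, so a theorem of Z.~Shen \cite{Shen} applies when the Busemann function is proper; see also \cite{Ric2}. The case of nonnegative complex sectional curvature was settled by E.~Cabezas-Rivas and B.~Wilking \cite{CRW}, and the PIC1 pinched case in \cite{DLSST}.

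If the sectional curvature is nonnegative and bounded, then the injectivity radius is bounded away from zero \cite{Sharafutdinov}. We show that this fails for the manifolds in Theorem \ref{main}. Thus, collapsing is a real feature of the problem.

\begin{theorem}
\label{example}
For each even $n \geq 4$, there is a complete PIC1 metric on $\mathbb{R}^n$ such that
\[|R|(x) \leq C \, (1+r)^{-2/5} \qquad \text{and} \qquad \text{\rm vol} \, B(x,1) \leq C \, (1+r)^{-1/15}\]
for all $x$, where $r = d(0,x)$. This metric even has $2$-positive curvature operator.
\end{theorem}

The proof of Theorem \ref{main} uses minimal two-spheres. M.~Micallef and J.D.~Moore \cite{MM} bounded the Morse index of such a sphere from below by means of holomorphic sections; the sharp bound under positive isotropic curvature is due to T.K.A.~Chow and Y.~Wang \cite{CW}. To find a minimal sphere, we close up $M$ far away, which destroys the curvature condition there. Since $M$ may collapse, a sphere of bounded area can reach the modified region along thin necks, and its holomorphic sections may concentrate on these necks.

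Our main observation is that a disk bounded by such a neck still carries half of the expected number of negative directions. This is a consequence of the self-duality of the normal bundle. A sphere with a long neck contains two disjoint disks of this kind, and the two halves add up to the full index bound $n-2$.

In Section 2, we construct almost holomorphic sections of compact support in an orthogonal bundle over a disk. In Section 3, we deduce an index estimate which requires the PIC1 condition only near the set where the curvature is not small. Theorems \ref{main} and \ref{weak} are proved in Section 4, and Theorem \ref{example} in Section 5.

\section{Almost holomorphic sections with compact support}

Let $E$ be a real Euclidean vector bundle over a Riemann surface, equipped with a metric connection $\nabla$. The operator $\nabla_{\bar z}$ makes $E \otimes \mathbb{C}$ a holomorphic bundle. We denote by $q$ the complex bilinear extension of the metric, and by $|\cdot|$ the Hermitian norm. If $V$ and $W$ are holomorphic sections, then $q(V,W)$ is a holomorphic function.

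\begin{lemma}
\label{frame}
Suppose that $E$ has rank $r$ and is defined near the closed unit disk $D$. Let $\mu$ be a finite measure on $D$. Then there are a complex subspace $S \subset \mathbb{C}^r$ of dimension at least $r/2$ and a linear map $c \mapsto V_c$ from $S$ to the holomorphic sections of $E \otimes \mathbb{C}$ over $D$, smooth up to the boundary, such that
\[|V_c| = |c| \ \text{ on } \partial D \qquad \text{and} \qquad \int_D |V_c|^2 \, d\mu \geq \mu(D) \, |c|^2.\]
\end{lemma}

\textbf{Proof.}
Choose a holomorphic frame over $D$. By the Wiener--Masani factorization theorem (see \cite{PS}, Theorem 8.1.1), its Hermitian Gram matrix along $\partial D$ has the form $G^*G$, where $G: D \to GL(r,\mathbb{C})$ is smooth, and holomorphic in the interior. Hence, there is a holomorphic frame $V_1,\hdots,V_r$ over $D$ which is unitary along $\partial D$.

The symmetric matrix $P = (q(V_i,V_j))$ is holomorphic and invertible on $D$, and unitary on $\partial D$. By the maximum principle, $\|P\| \leq 1$ and $\|P^{-1}\| \leq 1$ on $D$. Thus $P$ is unitary everywhere. Its columns are holomorphic and have constant norm, so $P$ is constant. A symmetric unitary matrix can be written as $U^T U$ with $U$ unitary. After a constant unitary change of frame, we may therefore assume that $P$ is the identity.

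Put $V_c = \sum_i c_i V_i$, and consider the Hermitian form
\[H(c) = \int_D |V_c|^2 \, d\mu - \mu(D) \, |c|^2\]
on $\mathbb{C}^r$. If $c$ is real, then $|V_c|^2 \geq |q(V_c,V_c)| = |c|^2$ at every point, so $H(c) \geq 0$. Consequently, the sum $S'$ of the negative eigenspaces of $H$ contains no nonzero real vector. This means that $S' \cap \overline{S'} = 0$, whence $\dim S' \leq r/2$. We take $S$ to be the sum of the remaining eigenspaces. \\

\begin{proposition}
\label{cutoff}
Let $L \geq 1$, and suppose that $E$ has rank $r$ and is defined over $\Delta = \{|z| \leq e^L\}$. Write $z = e^{t+i\theta}$, and assume that the curvature of $E$ satisfies $\|F(\partial_t,\partial_\theta)\| \leq L^{-2}$ for $|t| \leq L$. Let $\mu$ be a nonzero finite measure supported in $\{|z| \leq e^{-L}\}$. Then there is a complex vector space of dimension at least $r/2$, consisting of Lipschitz sections of $E \otimes \mathbb{C}$ that vanish on $\partial \Delta$, whose nonzero elements satisfy $\int |V|^2 \, d\mu > 0$ and
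\[\int_\Delta |\nabla_{\bar z} V|^2 \, dx \, dy \leq \frac{2\pi}{L \, \mu(\Delta)} \int |V|^2 \, d\mu.\]
\end{proposition}

\textbf{Proof.}
Choose a unitary frame along $\{t=0\}$ in which $\nabla_\theta = \partial_\theta + i\Theta$ for a constant Hermitian matrix $\Theta$. Extend it to $\{|t| \leq L\}$ by parallel transport in $t$. Then $\nabla_t = \partial_t$ and $\nabla_\theta = \partial_\theta + i\Theta + a$, where $\|a\| \leq L^{-1}$. In the coordinate $w = t + i\theta$, we have
\[\nabla_{\bar w} = \tfrac{1}{2} \, (\partial_t - B + ia), \qquad B = -i \, \partial_\theta + \Theta.\]
The operator $B$ is self-adjoint on $L^2(S^1,\mathbb{C}^r)$.

Let $V_c$, $c \in S$, be the sections given by Lemma \ref{frame}. We split the restriction of $V_c$ to $\{t=0\}$ as $\varphi_+ + \varphi_-$, where $\varphi_+$ and $\varphi_-$ lie in the positive and the nonpositive spectral subspace of $B$, respectively (cf. \cite{APS}). Then $\|\varphi_+\|^2 + \|\varphi_-\|^2 = 2\pi \, |c|^2$. Set
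\[Y_+ = e^{tB} \varphi_+ \ \text{ for } t \leq 0, \qquad Y_- = e^{tB} \varphi_- \ \text{ for } t \geq 0.\]
These sections are smooth, they are annihilated by $\partial_t - B$, and they satisfy $\|Y_\pm(t)\| \leq \|\varphi_\pm\|$. With $\chi(t) = 1 - |t|/L$, we define
\[V = \begin{cases} V_c & \text{for } |z| \leq e^{-L}, \\ V_c - \chi \, Y_+ & \text{for } -L \leq t \leq 0, \\ \chi \, Y_- & \text{for } 0 \leq t \leq L. \end{cases}\]
This section is Lipschitz, vanishes on $\partial \Delta$, and depends linearly on $c$. It is holomorphic for $|z| < e^{-L}$. On the two halves of the annulus, we have
\[|\nabla_{\bar w} V| = \tfrac{1}{2} \, |(\chi' + i\chi a) \, Y_\pm| \leq L^{-1} \, |Y_\pm|.\]
By conformal invariance, $\int_\Delta |\nabla_{\bar z} V|^2 \, dx \, dy \leq 2\pi L^{-1} \, |c|^2$. Since $V = V_c$ on the support of $\mu$, the assertion follows from Lemma \ref{frame}. \\

\section{Application to minimal two-spheres}

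We first rewrite the curvature condition. Extend $R$ complex multilinearly. If $\zeta = e_1 + ie_2$ and $\eta = e_3 + i\lambda e_4$, then $R(\zeta,\eta,\bar\zeta,\bar\eta)$ equals the left hand side of (\ref{pic1}). Every complex vector orthogonal to $e_1$ and $e_2$ is a multiple of such an $\eta$. We say that a manifold is $\sigma$-PIC1 at a point if
\[R(\zeta,\eta,\bar\zeta,\bar\eta) \geq \sigma \, |\zeta|^2 \, |\eta|^2\]
for all such pairs $\zeta,\eta$. Thus, weakly PIC1 is the same as $0$-PIC1.

In this section, $N$ is a closed manifold of dimension $n \geq 4$ with $|\sec| \leq C_0$, and $u: S^2 \to N$ is a nonconstant harmonic map of area at most $\Lambda$. Recall that $u$ is a branched conformal minimal immersion, and that $u_z$ spans a holomorphic line subbundle $\mathcal{L}$ of $u^*TN \otimes \mathbb{C}$ of degree at least $2$. The orthogonal complement $E$ of the real part of $\mathcal{L} \oplus \overline{\mathcal{L}}$ is the normal bundle. It is smooth across the branch points and has rank $n-2$. We write $\nabla$ for the normal connection, $dA$ for the induced area measure, and $I\!I$ for the second fundamental form.

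For a section $V$ of $E \otimes \mathbb{C}$, we put
\[Q(V) = \int_{S^2} \big ( |\nabla_{\bar z} V|^2 - R(u_z,V,u_{\bar z},\overline{V}) \big ) \, dx \, dy.\]
The following lemma is known (cf. \cite{EM}). We include the proof.

\begin{lemma}
\label{index.form}
If $Q$ is negative definite on a complex space of Lipschitz sections of dimension $d$, then the Morse index of $u$ is at least $d$.
\end{lemma}

\textbf{Proof.}
By approximation, we may assume that the sections are smooth. According to \cite{MM}, the Hermitian extension of the index form of the energy is
\[I(W,\overline{W}) = 4 \int_{S^2} \big ( |D_{\bar z} W|^2 - R(u_z,W,u_{\bar z},\overline{W}) \big ) \, dx \, dy.\]
Let $V$ be a normal section. Since $u_z$ is holomorphic, $D_{\bar z} V$ is orthogonal to $u_z$ with respect to the bilinear form. Hence, $D_{\bar z} V - \nabla_{\bar z} V$ takes values in $\mathcal{L}$. As $H^1(S^2,\mathcal{L}) = 0$, there is a section $X$ of $\mathcal{L}$, depending linearly on $V$, such that $W = V + X$ satisfies $D_{\bar z} W = \nabla_{\bar z} V$. Adding $X$ does not change the curvature term. Therefore, $I(W,\overline{W}) = 4 \, Q(V)$. \\

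\begin{lemma}
\label{neck}
For each $L \geq 1$, there is a number $\varepsilon = \varepsilon(n,C_0,L) > 0$ with the following property. Suppose that $Z \subset S^2$ is conformally parametrized by $[-L-1,L+1] \times S^1$, and that $\int_Z (1 + |I\!I|^2) \, dA \leq \varepsilon$. Then the curvature of $E$ satisfies $\|F(\partial_t,\partial_\theta)\| \leq L^{-2}$ for $|t| \leq L$.
\end{lemma}

\textbf{Proof.}
We use the flat metric on $Z$, and write $o(1)$ for quantities that tend to zero with $\varepsilon$, uniformly in $N$ and $u$. The Bochner formula gives $\Delta |du|^2 \geq -C \, |du|^4$. By the usual small energy estimate (see \cite{Schoen}), it follows that $|du| = o(1)$ for $|t| \leq L + \frac{1}{2}$. The injectivity radius of $N$ plays no role here.

Hence, the curvature of $u^*TN$ is $o(1)$ on this region. Consider a disk of radius $\frac{1}{4}$ centered at a point with $|t| \leq L$. In a Coulomb gauge, the connection form is $o(1)$ in $W^{1,4}$. Solving a $\bar\partial$-equation, we obtain a holomorphic frame of $u^*TN \otimes \mathbb{C}$ over the disk whose Gram matrix is $o(1)$-close to the identity in $C^1$.

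In this frame, $\mathcal{L}$ is described by a holomorphic map $\phi$ into $\mathbb{CP}^{n-1}$. The second fundamental form of the subbundle $\mathcal{L}$ has norm equal to a constant multiple of $|I\!I| \, |du|$. Therefore,
\[|d\phi| \leq C \, |I\!I| \, |du| + o(1) \qquad \text{and} \qquad |I\!I| \, |du| \leq C \, |d\phi| + o(1).\]
The first inequality shows that $\phi$ has energy $o(1)$. By the small energy estimate, $|d\phi| = o(1)$ on the concentric disk of radius $\frac{1}{8}$. The second inequality now gives $|I\!I| \, |du| = o(1)$ there. Finally, the Ricci equation implies $\|F\| \leq C \, (1 + |I\!I|^2) \, |du|^2 = o(1)$. \\

Identify $S^2$ with $\mathbb{C} \cup \{\infty\}$, and let $\ell = |\frac{\partial u}{\partial x}|$, so that $dA = \ell^2 \, dx \, dy$. We call $u$ \emph{normalized} if $\ell \leq 1$ on $\mathbb{C}$ and $\ell(0) = 1$. This can always be achieved by a M\"obius transformation. Indeed, let $m$ be the maximum of the conformal factor of $u$ relative to the unit round metric. After a rotation, the maximum is attained at $0$, and then $z \mapsto u(z/2m)$ is normalized. Under this reparametrization, the disk $B_s = \{|z| \leq s\}$ corresponds to a spherical disk of radius at most $s/m$, centered at the maximum point.

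For the rest of this section, $K$ is a compact subset of $N$ such that $|\sec| \leq \frac{\pi}{2\Lambda}$ outside $K$.

\begin{lemma}
\label{core}
There is a number $s_0 = s_0(C_0,\Lambda)$ such that, if $u$ is normalized, then $B_{s_0} \cap u^{-1}(K)$ has area at least $\frac{\pi}{2C_0}$ with respect to $dA$.
\end{lemma}

\textbf{Proof.}
Let $\kappa$ be the positive part of the sectional curvature of the tangent plane of $u$. The Gauss equation gives $\Delta \log \ell \geq -\kappa \, \ell^2$ in the sense of distributions; the branch points contribute positive masses. Hence, the mean value $f(s)$ of $\log \ell$ over $\partial B_s$ satisfies
\[f(0) = 0, \qquad s \, f'(s) \geq -\frac{1}{2\pi} \int_{B_s} \kappa \, dA.\]
Since $\kappa \, \ell^2 \leq C_0$, we have $f(1) \geq -C_0/4$. Choose $s_0$ so that $2\pi \, e^{-C_0/2} \, (s_0 - 1) > \Lambda$, and suppose that $\int_{B_{s_0}} \kappa \, dA \leq \pi$. Then $f(s) \geq -C_0/4 - \frac{1}{2} \log s$ for $1 \leq s \leq s_0$. By Jensen's inequality, the area of $u$ is at least
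\[\int_1^{s_0} 2\pi s \, e^{2f(s)} \, ds > \Lambda,\]
which is absurd. Thus, $\int_{B_{s_0}} \kappa \, dA > \pi$. The complement of $u^{-1}(K)$ contributes at most $\pi/2$ to this integral, and $\kappa \leq C_0$. This proves the lemma. \\

\begin{proposition}
\label{half}
For each $\sigma > 0$, there is a number $s_1 = s_1(n,C_0,\Lambda,\sigma)$ with the following property. Suppose that $N$ is $\sigma$-PIC1 on $K$ and weakly PIC1 on the closed $2s_1$-neighborhood of $K$. If $u$ is normalized, then $Q$ is negative definite on a complex space of dimension at least $\frac{n-2}{2}$ consisting of Lipschitz sections supported in $B_{s_1}$.
\end{proposition}

\textbf{Proof.}
Let $L = 1 + 8C_0/\sigma$, and let $\varepsilon$ be given by Lemma \ref{neck}. The Gauss equation and the Gauss--Bonnet theorem for branched immersions imply
\[4\pi \leq C_0 \Lambda - \frac{1}{2} \int_{S^2} |I\!I|^2 \, dA.\]
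Hence, $\int_{S^2} (1 + |I\!I|^2) \, dA \leq (1 + 2C_0) \, \Lambda$. Choose an integer $J > (1 + 2C_0) \, \Lambda/\varepsilon$, and put $s_1 = s_0 \, e^{(2L+2)J}$. The region between $\partial B_{s_0}$ and $\partial B_{s_1}$ consists of $J$ annuli, each conformal to $[-L-1,L+1] \times S^1$. Lemma \ref{neck} applies to at least one of them.

Let $\mu$ be the restriction of $dA$ to $B_{s_0} \cap u^{-1}(K)$. By Lemma \ref{core}, its mass is at least $\frac{\pi}{2C_0}$. We apply Proposition \ref{cutoff}, after a dilation of the coordinate $z$. This gives a space of dimension at least $\frac{n-2}{2}$ of sections supported in $B_{s_1}$, whose nonzero elements satisfy
\[\int |\nabla_{\bar z} V|^2 \, dx \, dy \leq \frac{4C_0}{L} \int |V|^2 \, d\mu < \frac{\sigma}{2} \int |V|^2 \, d\mu.\]
The set $u(B_{s_1})$ meets $K$ and has diameter at most $2s_1$. Therefore, the function $R(u_z,V,u_{\bar z},\overline{V})$ is nonnegative everywhere. On $u^{-1}(K)$, it is at least $\frac{\sigma}{2} \, \ell^2 \, |V|^2$. Consequently, $Q(V) < 0$. \\

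\begin{proposition}
\label{index}
For each $\sigma > 0$, there is a number $D = D(n,C_0,\Lambda,\sigma)$ with the following property. Suppose that $N$ is $\sigma$-PIC1 on $K$ and weakly PIC1 on the closed $D$-neighborhood of $K$. Then $u$ has Morse index at least $n-2$.
\end{proposition}

\textbf{Proof.}
We may assume that $u$ is normalized. Let $m$ be the maximum of the conformal factor $\frac{1}{2} \, (1 + |z|^2) \, \ell$ relative to the round metric, and let $z_1 \in \mathbb{C} \cup \{\infty\}$ be a point where it is attained. Since $\ell \leq 1$, we have $|z_1|^2 \geq 2m-1$. Hence, there is a number $m_0$, depending only on $s_1$, such that the spherical disk of radius $s_1/m$ about $z_1$ is disjoint from $B_{s_1}$ whenever $m \geq m_0$. We put $D = 2s_1 + \pi m_0$ and distinguish two cases.

\textit{Case 1:} $m < m_0$. The image of $u$ has diameter at most $\pi m_0$, and it meets $K$ by Lemma \ref{core}. Hence, $N$ is weakly PIC1 along the entire sphere. The bundle $E \otimes \mathbb{C}$ has degree zero. By the Riemann--Roch theorem, its holomorphic sections form a space of dimension at least $n-2$. A nonzero holomorphic section has isolated zeros, and $u^{-1}(K)$ has positive area. Thus, $Q$ is negative definite on this space.

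\textit{Case 2:} $m \geq m_0$. Normalizing at $z_1$, we obtain a second normalized parametrization of $u$. We apply Proposition \ref{half} to both parametrizations. The two resulting spaces of sections have disjoint supports, and $Q$ is conformally invariant. Hence, $Q$ is negative definite on their direct sum, which has dimension at least $n-2$.

In either case, the assertion follows from Lemma \ref{index.form}. \\

\section{Proof of the main theorem}

Let $(M,g)$ be a complete, noncompact, weakly PIC1 manifold whose scalar curvature tends to zero at infinity. Taking $\lambda = 0$ in (\ref{pic1}), we obtain
\begin{equation}
\label{ric2}
R_{1313} + R_{2323} \geq 0
\end{equation}
for all orthonormal three-frames. Thus, the Jacobi operator of each unit vector is $2$-nonnegative. Since $n-1 \geq 3$, its eigenvalues are bounded in absolute value by its trace. It follows that $\text{\rm Ric} \geq 0$ and $|\sec| \leq \text{\rm scal}$. In particular, the full curvature tensor tends to zero at infinity.

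We need the existence theorem of Micallef and Moore (\cite{MM}; see also \cite{SY2}, Chapter VII) in the following form:

\begin{theorem}[Micallef, Moore]
\label{existence}
Let $N$ be a closed Riemannian manifold, let $k \geq 2$, and let $f: S^k \to N$ be a smooth map which is not null-homotopic. Then there is a nonconstant harmonic map $u: S^2 \to N$ of Morse index at most $k-2$ and area at most $\Lambda$, where $\Lambda$ depends only on $k$ and $\sup |df|$.
\end{theorem}

The area bound is often omitted from the statement, but it is part of the proof. The map $f$ defines a $(k-2)$-parameter family of two-spheres which cannot be deformed into the constant maps. Morse theory for the $\alpha$-energy of Sacks and Uhlenbeck \cite{SU} gives a nonconstant critical point of index at most $k-2$, whose $\alpha$-energy does not exceed the maximum over this family. Both bounds pass to a nonconstant limit or bubble as $\alpha \to 1$.

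\begin{proposition}
\label{homotopy}
If $(M,g)$ is PIC1, then $\pi_k(M) = 0$ for $2 \leq k \leq n-1$.
\end{proposition}

\textbf{Proof.}
Suppose that $f: S^k \to M$ is smooth and not null-homotopic. Let $\Lambda$ be the constant that Theorem \ref{existence} associates with $k$ and $\sup |df|$. Choose a compact set $K \subset M$ such that $|\sec| \leq \frac{\pi}{4\Lambda}$ outside $K$, and choose $\sigma > 0$ such that $M$ is $\sigma$-PIC1 on $K$. Let $C_0 = \sup_M |\sec| + \frac{\pi}{2\Lambda}$, and let $D$ be given by Proposition \ref{index}.

Since $M$ has bounded curvature, there is a smooth proper function $\rho: M \to [0,\infty)$ with bounded gradient and bounded Hessian (see \cite{Tam}). Let $j \geq 1$ be so large that $\{\rho < j\}$ contains the image of $f$ and the closed $D$-neighborhood of $K$. Pick a regular value $s > 4j$ of $\rho$, and let $N$ be the double of $\{\rho \leq s\}$. We choose a smooth metric $\bar g$ on $N$ which agrees with $g$ on the subset $\{\rho \leq 3j\}$ of the first copy.

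Fix a smooth function $\chi: \mathbb{R} \to [0,1]$ with $\chi = 1$ on $(-\infty,1]$ and $\chi = 0$ on $[2,\infty)$. For $\delta \in (0,1)$, define
\[\psi = \delta + (1-\delta) \, \chi(\rho/j)\]
on $\{\rho \leq 3j\}$, and $\psi = \delta$ on the rest of $N$. The sectional curvatures of $\hat g = \psi^{-2} \, \bar g$ are given by
\[\psi^2 \, \sec_{\bar g}(e_1,e_2) + \psi \, (D^2\psi)(e_1,e_1) + \psi \, (D^2\psi)(e_2,e_2) - |D\psi|^2,\]
where $e_1,e_2$ are orthonormal with respect to $\bar g$. The last three terms are bounded by $C/j$, where $C$ is independent of $j$ and $\delta$. Outside $\{\rho \leq 3j\}$, the entire expression equals $\delta^2 \sec_{\bar g}$. We first choose $j$ large and then choose $\delta$ small. In this way, we achieve that $|\sec_{\hat g}| \leq \frac{\pi}{2\Lambda}$ on $N \setminus K$. Moreover, $\hat g = g$ on $\{\rho \leq j\}$. Thus, $(N,\hat g)$ satisfies the assumptions of Proposition \ref{index}.

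The double $N$ retracts onto $\{\rho \leq s\} \subset M$, so $f$ is not null-homotopic in $N$. By Theorem \ref{existence}, the component of $N$ containing the image of $f$ admits a nonconstant harmonic sphere of area at most $\Lambda$ and index at most $k-2 \leq n-3$. This contradicts Proposition \ref{index}. \\

\textbf{Proof of Theorem \ref{main}.}
By Proposition \ref{homotopy}, the universal cover $\tilde M$ is $(n-1)$-connected. Since $\tilde M$ is a noncompact $n$-manifold, its homology also vanishes in degrees $n$ and higher. By the theorems of Hurewicz and Whitehead, $\tilde M$ is contractible. \\

\textbf{Proof of Theorem \ref{weak}.}
Suppose first that $\tilde M$ is a nontrivial Riemannian product. Take $e_1,e_3$ tangent to one factor and $e_2$ tangent to the other. Then (\ref{ric2}) shows that each factor has nonnegative sectional curvature, and hence so does $M$. By a theorem of L.~Guijarro and P.~Petersen \cite{GP}, a complete manifold of nonnegative sectional curvature whose curvature tends to zero at infinity has a flat soul. Since $M$ is homotopy equivalent to its soul, (i) holds.

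We may therefore assume that $(M,g)$ is locally irreducible. By \cite{Shi}, there is a complete Ricci flow $g(t)$, $t \in [0,T]$, with bounded curvature and $g(0) = g$. Each $g(t)$ is weakly PIC1, by \cite{BS1}, \cite{Nguyen} and the maximum principle for flows of bounded curvature. Moreover, the curvature of $g(t)$ tends to zero at infinity (see \cite{Hamilton}, Theorem 18.2).

If some $g(t)$ is locally reducible, then (i) follows as above. Suppose that this does not happen. None of the metrics $g(t)$ is Einstein, since otherwise its scalar curvature would vanish and it would be flat. All irreducible locally symmetric metrics are Einstein, and so are the metrics with holonomy in Berger's list other than $SO(n)$ and $U(n/2)$. By Berger's theorem \cite{Berger}, two cases remain.

\textit{Case 1:} $\text{\rm Hol}^0(M,g(t)) = SO(n)$ for some $t \in (0,T)$. We claim that $g(t)$ is PIC1. Otherwise, the left hand side of (\ref{pic1}) vanishes for some frame and some $\lambda$. This means that the frame
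\[(e_1,0), \quad (e_2,0), \quad (e_3,0), \quad (\lambda e_4,\sqrt{1-\lambda^2})\]
in $M \times S^1$ has zero isotropic curvature. By Proposition 8 in \cite{BS2}, this property is preserved by parallel transport. (That proposition is stated for compact manifolds, but its proof is local.) Hence, at each point of $M$, the left hand side of (\ref{pic1}) vanishes on an entire $SO(n)$-orbit of four-frames. The average of $R_{1234}$ over the orbit is zero by the first Bianchi identity. Averaging therefore shows that $g(t)$ is scalar flat, and hence flat. This contradiction proves the claim, and Theorem \ref{main} gives (i).

\textit{Case 2:} $\text{\rm Hol}^0(M,g(t)) = U(n/2)$ for all $t \in (0,T)$. Then $(\tilde M,g(t))$ carries a parallel orthogonal complex structure $J_t$. Along a sequence $t \to 0$, these converge to a parallel orthogonal complex structure on $(\tilde M,g)$. Thus, (ii) holds. \\

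\section{A collapsing example}

In this section, we prove Theorem \ref{example}. The idea of shrinking a circle at infinity goes back to the examples of P.~Nabonnand \cite{Nabonnand} with positive Ricci curvature. Here the circle is a Hopf fiber, and the twisting of the Hopf fibration supplies the additional positivity that we need.

Let $n = 2k+2$. Write the round metric on $S^{2k+1}$ as $\check g + \eta^2$, where $\check g$ is the pull-back of the Fubini--Study metric with holomorphic sectional curvature $4$. We consider metrics of the form
\[g = dr^2 + f(r)^2 \, \check g + h(r)^2 \, \eta^2.\]
Let $e_0 = \partial_r$, let $e_1$ be the unit vector along the Hopf fiber, and let $J$ be the complex structure on the horizontal space. We put $A = h/f^2$ and
\begin{gather*}
\kappa = -\frac{h''}{h}, \qquad p = -\frac{f''}{f}, \qquad q = A^2 - \frac{f'h'}{fh}, \qquad s = A \, \Big ( \frac{f'}{f} - \frac{h'}{h} \Big ), \\
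a = \frac{1-f'^2}{f^2}, \qquad b = \frac{1}{f^2} - A^2.
\end{gather*}
By O'Neill's formulas and the Gauss--Codazzi equations, the curvature operator is block diagonal. Up to the signs of the off-diagonal entries, its blocks are as follows:
\begin{itemize}
\item $\begin{pmatrix} p & s \\ s & q \end{pmatrix}$ on the span of $e_0 \wedge X$ and $e_1 \wedge JX$, for horizontal $X$;
\item $\begin{pmatrix} \kappa & 2\sqrt{k} \, s \\ 2\sqrt{k} \, s & a + (2k+1) \, b \end{pmatrix}$ on the span of $e_0 \wedge e_1$ and the horizontal K\"ahler form;
\item $a+b$ on the primitive horizontal forms of type $(1,1)$, and $a-b$ on the horizontal forms of type $(2,0) + (0,2)$.
\end{itemize}

Let $\alpha = \frac{1}{5}$, $\beta = \frac{1}{15}$, and $\gamma = \frac{1}{900 k}$. Choose a smooth function $w: [1,\infty) \to [0,\alpha+\beta]$ such that $w = 0$ on $[1,2]$, $w = \alpha + \beta$ for large $r$, and $0 \leq r \, w' \leq \gamma$. For $r \geq 1$ and small $\varepsilon > 0$, we define
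\[\tau = \exp \Big ( -\int_1^r \frac{w(x)}{x} \, dx \Big ), \qquad f = \varepsilon \, r^\alpha, \qquad h = \tau f.\]
Since $\varepsilon\alpha < \varepsilon < 1$, we can extend $f$ smoothly to $[0,1]$ so that $f'' < 0$ on $(0,1]$ and $f = \sin r$ near $0$. We set $h = f$ there. The result is a smooth, complete metric on $\mathbb{R}^n$. On $\{r \leq 2\}$, it is rotationally symmetric and has positive curvature operator.

\begin{proposition}
If $\varepsilon$ is sufficiently small, then $g$ has $2$-positive curvature operator.
\end{proposition}

\textbf{Proof.}
It suffices to consider $r \geq 1$. Let $\nu = rA$. Since $\tau \geq r^{-\alpha-\beta}$ and $2\alpha + \beta < 1$, we have $\nu \geq 1/\varepsilon$. Moreover, $b = (1-\tau^2)/f^2 \geq 0$ and
\begin{gather*}
r^2 p = \alpha(1-\alpha), \qquad r^2 q = \nu^2 - \alpha(\alpha - w), \qquad r^2 s = \nu w, \\
r^2 a = \nu^2/\tau^2 - \alpha^2, \qquad r^2 (a-b) = \nu^2 - \alpha^2, \\
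r^2 \kappa = r \, w' + (\alpha - w)(1 - \alpha + w) \geq -\beta(1+\beta).
\end{gather*}
The inequality $r \, w' \leq \gamma$ gives $(w^2)' \leq -2\gamma \, (\log \tau)'$. Hence, $w^2 \tau^2 \leq \gamma \, \tau^2 \log \tau^{-2} \leq \gamma$.

We now multiply the curvature operator by $r^2$. The smaller eigenvalue of each block of the first kind is
\[\alpha(1-\alpha) - w^2 + O(\varepsilon^2) \geq \tfrac{20}{225} + O(\varepsilon^2).\]
The smaller eigenvalue of the single block of the second kind is at least
\[r^2 \kappa - 4k \, w^2 \tau^2 + O(\varepsilon^2) \geq -\tfrac{17}{225} + O(\varepsilon^2).\]
The error terms are uniform in $r$, and all remaining eigenvalues are at least $\nu^2/2$. Hence, the sum of any two eigenvalues is positive if $\varepsilon$ is small. \\

\textbf{Proof of Theorem \ref{example}.}
The left hand side of (\ref{pic1}) equals $R(\varphi,\varphi) + R(\psi,\psi)$, where
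\[\varphi = e_1 \wedge e_3 - \lambda \, e_2 \wedge e_4, \qquad \psi = \lambda \, e_1 \wedge e_4 + e_2 \wedge e_3.\]
These two-forms are orthogonal and have the same length. Thus, $g$ is PIC1. For $r \geq 1$, every entry of the curvature operator is bounded by $C f^{-2} \leq C \, r^{-2/5}$.

Finally, let $x$ be a point with $r(x) = r \geq 2$. The ball $B(x,1)$ lies in the shell between the radii $r-1$ and $r+1$, and it projects into a ball of radius $1/f(r-1)$ in $\mathbb{CP}^k$. The Hopf fibers have length $2\pi h$, and $h$ is a constant multiple of $r^{-1/15}$ for large $r$. Therefore, $\text{\rm vol} \, B(x,1) \leq C \, r^{-1/15}$, as claimed.

\end{document}
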